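# All Dubrovin–Saito structures on Coxeter orbit spaces, and the ∨-systems dual to Frobenius manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arsie, Lorenzoni, Mencattini and Moroni showed that the Dubrovin–Saito construction works on the orbit space of $B_n$ with a non-standard unit vector field. We determine all unit fields of negative degree for which the construction works, for every finite Coxeter group and every invariant form. The group may be reducible and may have fixed vectors. We then determine all ∨-systems that are almost dual to a Frobenius manifold.

## 1. Introduction

### Known results

Saito [Sa] and Dubrovin [D1] constructed a Frobenius structure on the orbit space of an irreducible Coxeter group. Its unit is the derivative along the basic invariant of highest degree. Zuo [Z] found other possible units for $B_n$ and $D_n$.

The main theorem of [ALMM] states that the cometric $(1-\delta^{ij})/p_ip_j$ and the unit $\partial/\partial u_{n-1}$ define a Frobenius structure on $\mathbb C^n/B_n$, away from the image of the coordinate hyperplanes. Ma and Zuo [MZ] identified this structure with that of the constrained KP hierarchy. Wu and Zuo [WZ] and Dinar [Di] gave related constructions on $\mathbb C^n/S_n$. Proserpio and Strachan [PS] treated rational superpotentials with several simple poles. Arsie and Lorenzoni [AL] have recently proved their conjecture on bi-flat F-structures, which need not carry a metric, on orbit spaces of well-generated reflection groups.

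These papers construct particular families. To my knowledge, no classification of the possible units was known. Hertling's classification [He] concerns polynomial prepotentials, so it does not cover the logarithmic structure of [ALMM].

### New results

Let $V$ be a complex vector space of dimension $n\ge1$ with a nondegenerate symmetric form $(\,,)$. Let $W\subset O(V)$ be a finite group generated by reflections. Write $\pi:V\to M=V/W\cong\mathbb C^n$, and let $g$ be the induced polynomial cometric on $M$.

Call a polynomial vector field $e$ on $M$ **admissible** if:

- it is homogeneous of degree $-h<0$;
- $\mathcal L_e^2g=0$;
- $\eta:=\mathcal L_eg$ is generically nondegenerate.

For $e=\partial/\partial u_k$, in any system of basic invariants, this means that the $g^{ij}$ are at most linear in $u_k$ and $\det(\partial g^{ij}/\partial u_k)\not\equiv0$.

This setting contains [ALMM]. In the variables $p_i^2$ we have $\mathbb C^n/B_n=\mathbb C^n/S_n$, and their cometric is constant. Section 8 extends this reduction to other non-constant forms.

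**Theorem 1.** For every admissible $e$, a dense open subset of $M$ carries a unique Frobenius structure with unit $e$ and intersection form $g$. It is semisimple, of charge $1-2/h$.

An invariant rational vector field on $V$ is polynomial on $M$ exactly when its poles are simple, lie on mirrors, and have residues normal to those mirrors. Call $(V,W,e)$ **reduced** if $e$ has a pole on every mirror. Any admissible triple becomes reduced when $W$ is replaced by the subgroup generated by the reflections in the polar mirrors.

There are three families of models. Below, $s\ge0$, $k_1,\dots,k_s\ge1$ and $k_0\ge0$ are integers.

**(C)** $W$ is irreducible, $V^W=0$, $h$ is the Coxeter number, and $e$ is Saito's field.

**(A)** $W=S_N$ with $N\ge2$, $V=\{(x,y):\sum x_i=\sum k_jy_j\}$, and
$$\Lambda(z)=\frac{\prod_{i=1}^N(z-x_i)}{\prod_{j=1}^s(z-y_j)^{k_j}},\qquad h=N-\sum_{j=1}^s k_j>0.$$

**(BD)** $V=\mathbb C^{N+s}$, $W=B_N$ if $k_0=0$ and $W=D_N$ otherwise, and
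$$\Lambda(z)=\frac{\prod_{i=1}^N(z^2-x_i^2)}{z^{2k_0}\prod_{j=1}^s(z^2-y_j^2)^{k_j}},\qquad h=2\Big(N-\sum_{j=0}^sk_j\Big)>0.$$

In (A) and (BD), $W$ acts on the $x_i$ only. Write $\Lambda=\prod_\mu(z-z_\mu)^{\kappa_\mu}$. The form on $V$ is $\sum\kappa_\mu\,dz_\mu^2$. The flow of $e$ is $\Lambda\mapsto\Lambda+\lambda$, with the $y_j$ fixed, and with $x_1\cdots x_N$ fixed for $D_N$. When $h=1$ it is instead $\Lambda(z)\mapsto\Lambda(z-\lambda)+\lambda$, $y_j\mapsto y_j+\lambda$.

**Theorem 2.** Up to linear isometry, the reduced admissible triples are exactly the orthogonal direct sums of models (C), (A), (BD) with a common $h$, each unit being multiplied by a nonzero constant. The Frobenius structure is regular outside the images of those hyperplanes $z_\mu=z_\nu$ that are not mirrors.

The theorem of [ALMM] is the existence statement for (A) with $s=k_1=1$. Indeed, the coordinates $x_i-y_1$ then have Gram matrix $\delta^{ij}-1$, and the flow changes only their $(n-1)$-st elementary symmetric function.

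I do not claim the models as new. They are genus-zero Hurwitz Frobenius manifolds [D2] and their symmetric loci. What is new is that the list is complete.

**Corollary 3.**

1. For the cometric of [ALMM] on $\mathbb C^n/B_n$, $n\ge2$, there are exactly $n-1$ admissible fields if $n\ne4$, and exactly four if $n=4$. Fields are counted up to scalars and linear isometries normalizing $S_n$.
2. If $W$ has type $E_6,E_7,E_8,H_3$ or $H_4$, an admissible field exists only when $V^W=0$, and it is Saito's. In particular these groups have no analogue of the NLS structure in this setting, however many fixed variables are added.

A **∨-system** [Ve] is a finite set of pairwise non-proportional covectors $\alpha$ with weights $c_\alpha\in\mathbb C^*$, such that $G=\sum c_\alpha\alpha^2$ is nondegenerate and
$$F^*=\tfrac12\sum c_\alpha\alpha^2\log\alpha$$
solves the WDVV equations. It is **almost dual to a Frobenius manifold** if some open subset of $V$ has a Frobenius structure with constant nondegenerate intersection form and with dual prepotential $F^*$ in the sense of [D3].

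Dubrovin proved that Coxeter root systems with equal root lengths have this property. Feigin and Veselov [FV] noted that the situation was unclear already for unequal lengths. Although ∨-systems themselves have not been classified, this question has a complete answer.

**Theorem 4.** A ∨-system is almost dual to a Frobenius manifold if and only if it is linearly equivalent to a direct sum of the following systems, with a common $h$:

- the positive roots of an irreducible Coxeter group, all of the same length and weight;
- the systems with $F^*=\frac12\sum_{\mu<\nu}\kappa_\mu\kappa_\nu(z_\mu-z_\nu)^2\log(z_\mu-z_\nu)$, for $\Lambda$ of type (A) or (BD).

In particular, among real ∨-systems with positive weights, only Coxeter systems occur.

Theorem 4 assumes no semisimplicity, symmetry or algebraicity of the Frobenius structure. In Theorem 2 the condition $h>0$ is needed: the conjugate structures of [AD] have units of positive degree.

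The proof of Theorem 2 follows a trajectory of $e$ to infinity. Counting its intersections with the discriminant gives an identity for the growth rates of the roots. Linearity of $g$ bounds these rates from below, and only the models are compatible with both facts.

## 2. Proof of Theorem 1

Let $R$ be the root system, with two roots for each mirror. Put $\Delta=\prod_{\alpha\in R}\alpha$. This is a reduced equation of the discriminant, and it is proportional to $\det g^{ij}$. Let $\mathcal E$ be the radial vector field.

Since $e$ lowers degrees, its flow $\Phi_\lambda$ consists of polynomial automorphisms of $M$, with Jacobian $1$. We have
$$\Phi_\lambda^*g=g+\lambda\eta,\qquad \Phi_\lambda^*\mathcal E=\mathcal E+h\lambda e.$$
So the Levi-Civita connection $\nabla^\lambda$ of $g+\lambda\eta$ is flat, and
$$\nabla^\lambda(\mathcal E+h\lambda e)=\mathrm{Id}.\tag{1}$$
Where $\eta$ is nondegenerate, $\nabla^\lambda$ is holomorphic at $\lambda=\infty$, and its value there is the connection $\nabla$ of $\eta$. Hence $\eta$ is flat and $\nabla e=0$.

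The polynomial $\Delta\circ\Phi_\lambda$ is proportional to $\det(g+\lambda\eta)$, so it has degree $n$ in $\lambda$. It is reduced on $M\times\mathbb C$, because $(t,\lambda)\mapsto(\Phi_\lambda t,\lambda)$ is an automorphism. It therefore has $n$ generically distinct roots $\lambda=-v_i$. They satisfy $ev_i=1$ and $\mathcal Ev_i=hv_i$.

The field $g(d\Delta)$ vanishes on the discriminant. Transporting this by the flow gives $(g-v_i\eta)(dv_i)=0$. Thus the $v_i$ are orthogonal coordinates:
$$\eta^{-1}=\sum\eta_i\,dv_i^2,\qquad g^{-1}=\sum\eta_i\,dv_i^2/v_i.$$
Since $e=\sum\partial_i$ is parallel, $e\eta_i=0$ and $\sum\eta_i\,dv_i$ is closed. Each $\eta_i$ is homogeneous of degree $2/h-1$ in the $v$'s. By [D2, Lecture 3], a flat diagonal metric with these properties defines a Frobenius structure of charge $1-2/h$, with $\partial_i\circ\partial_j=\delta_{ij}\partial_i$ and $E=\mathcal E/h$.

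Any Frobenius structure with unit $e$ and intersection form $g$ has cometric $\mathcal L_eg$ and satisfies $E\circ=g\eta^{-1}$. This operator has simple spectrum, so together with $e$ it determines the product. ∎

The dual product $X*X'=E^{-1}\circ X\circ X'$ has cubic form $\sum\eta_i\,dv_i^3/v_i^2$.

## 3. The models are admissible

For (C), see [Sa, D1]. There $\Delta$ is monic in the top invariant, so the triple is reduced. By [D3], the dual prepotential is that of the positive roots with $c_\alpha(\alpha,\alpha)=2$.

For (A) and (BD) we use a standard residue computation; compare [D2, R]. The flow is polynomial on $M$, since it adds a multiple of the denominator of $\Lambda$ to the numerator.

Let $d$ denote the differential at fixed $z$. Since $\sum\kappa_\mu z_\mu=0$, the forms $(d\log\Lambda)^k\,dz/(\log\Lambda)'$ with $k=2,3$ have no residue at infinity.

Take $k=2$. The residues at the $z_\mu$ add up to the nondegenerate form $\sum\kappa_\mu dz_\mu^2$. For generic parameters, the residue at a zero $q$ of $\Lambda'/\Lambda$ is a multiple of $dv_q^2$, where $v_q=\Lambda(q)$. So there are $n$ independent critical values. Counted with multiplicity, there are $n$ zeros $q$ in case (A). In case (BD) there are $2n-1$ or $2n$, symmetric under $q\mapsto-q$. Hence all these zeros are simple, and
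$$\sum_\mu\kappa_\mu\,dz_\mu^2=-\sum_q\frac{dv_q^2}{v_q\Lambda''(q)},\qquad
\sum_{\mu<\nu}\kappa_\mu\kappa_\nu\frac{(dz_\mu-dz_\nu)^3}{z_\mu-z_\nu}=-\sum_q\frac{dv_q^3}{v_q^2\Lambda''(q)}.$$

The flow adds $\lambda$ to $v_q$ and preserves $\Lambda''(q)$. The first identity therefore shows that $e$ is admissible. The second gives the dual prepotential stated in Theorem 4. The triple is reduced because $e(x_i)=-1/\Lambda'(x_i)$ up to an additive constant.

It remains to check regularity. Put $m_\alpha=c_\alpha(\alpha,\alpha)$, which equals $2$ for each mirror. For invariants $f_1,f_2$, the product of one-forms is
$$df_1\cdot df_2=\sum c_\alpha(\alpha,df_1)(\alpha,df_2)\,d\alpha/\alpha.$$
This invariant form has no pole on a mirror. By [So], it descends to a regular form on $M$ away from the other hyperplanes. Taking the trace of $*$ gives $d\log\det(E\circ)=\sum m_\alpha\,d\log\alpha$. Hence $\det\eta=\det g/\det(E\circ)$ does not vanish there.

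All these properties pass to direct sums with a common $h$. Rescaling the unit of a summand does not change the dual product.

## 4. A trajectory at infinity

In Sections 4–6, $(V,W,e)$ is reduced and admissible. Write $V=U\oplus Y$, where $Y=V^W$ and $U$ is spanned by the roots. Scale the roots so that the form is positive definite on their real span. Let $y:M\to Y$ be the projection.

Take a small ball $B$ around a generic point of $M$. For large $|\lambda|$, lift $\Phi_\lambda|_B$ to a map $x_\lambda:B\to V$. One turn of $\lambda$ around a large circle replaces $x_\lambda$ by $wx_\lambda$, for some $w\in W$. With $\epsilon=\lambda^{-1/h}$, homogeneity gives
$$\pi(\epsilon x_\lambda(t))=\Phi_1(\epsilon\cdot t).\tag{2}$$
So there is a Puiseux expansion
$$x_\lambda=\sum_{\theta\le1/h}\lambda^\theta\xi_\theta,\qquad w\xi_\theta=e^{2\pi i\theta}\xi_\theta,\qquad \mathcal E\xi_\theta=(1-h\theta)\xi_\theta.\tag{3}$$
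The coefficient $a:=\xi_{1/h}$ is a constant vector with $\pi(a)=\Phi_1(0)$. It satisfies $wa=\zeta a$, where $\zeta=e^{2\pi i/h}$.

For a covector $\alpha$, let $\theta(\alpha)$ be the largest exponent in $\alpha(x_\lambda)$. For a $W$-stable set $S\subset R$ put
$$n(S)=\sum_{\alpha\in S}\theta(\alpha).$$
This is the degree in $\lambda$ of $\prod_{\alpha\in S}\alpha(x_\lambda)$.

A generic trajectory meets the discriminant transversally in $n$ points. The monodromy group of $\lambda\mapsto x_\lambda$ is therefore generated by $n$ reflections with product $w$. Exactly $n(S)$ of them have their roots in $S$. If $S\neq\emptyset$ then $n(S)\ge1$, since otherwise $e$ would kill $\prod_S\alpha$ and would have no pole on these mirrors.

The monodromy group is a locally constant, hence constant, function of the generic starting point in $V$. Moving that point by $W$ conjugates the group, so it is normal. It meets every conjugacy class of reflections, so it equals $W$.

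We use **Scott's inequality** [Sc]: if $g_1\cdots g_k=1$, and the $g_i$ generate a finite group with no nonzero fixed vector in a representation $L$, then $\sum\operatorname{codim}L^{g_i}\ge2\dim L$.

**Lemma 5.**

(a) If $R'$ is an irreducible component of $R$ with span $U'$, then $n(R')=\dim U'+\dim U'^w$.

(b) $(\xi_\theta,\xi_{-\theta})=0$ whenever $|\theta|<1/h$.

(c) $\xi_0=y+\phi(y)$, where $\phi:Y\to U^w$ is a linear bijection with $(\phi y,\phi y)=-(y,y)$.

*Proof.* The $V$-valued form $J=dx_\lambda$ is $\nabla^\lambda$-parallel, and $\partial_\lambda J=\mathcal L_eJ$. By (1),
$$\lambda\partial_\lambda J=J\,T(\lambda),\qquad T(\lambda)=\lambda\nabla^\lambda e=(1-\nabla^\lambda\mathcal E)/h.\tag{4}$$
This system is Fuchsian at infinity. Hence $w$ has the same characteristic polynomial as $e^{2\pi iT}$, where $T=T(\infty)$. From $\mathcal L_{\mathcal E}\eta=-(h+2)\eta$ we get $T+T^*=-1$, the adjoint being taken with respect to $\eta$.

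Since $da=0$, the part of $J$ with integer exponents is $d\xi_0+O(\lambda^{-1})$. This part is itself parallel and satisfies (4). Therefore
$$d\xi_0\circ T=0,\qquad\nabla d\xi_0=0.\tag{5}$$
The $Y$-component of $\xi_0$ is $y$. So $0$ is an eigenvalue of $T$ of multiplicity at least $\dim Y$, and by $T+T^*=-1$ so is $-1$. Thus $\dim V^w\ge2\dim Y$, that is, $\dim U^w\ge\dim Y$.

Scott's inequality gives $n(R')\ge\dim U'+\dim U'^w$ for each component. Summing, and using $n(R)=n$, we get $\dim Y\ge\dim U^w$. So equality holds throughout. This proves (a), and shows that the eigenvalue $0$ has multiplicity exactly $\dim Y$.

By (5), the components of $d\xi_0$ are now constant linear combinations of those of $dy$. Homogeneity gives $\xi_0=y+\phi(y)$ with $\phi:Y\to U^w$ linear.

Next, $(JX,JX')=(g+\lambda\eta)^{-1}(X,X')=O(\lambda^{-1})$. By (4), $((\lambda\partial_\lambda)^jJX,JX')=O(\lambda^{-1})$ for every $j\ge0$. Taking constant terms gives the finite sums
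$$\sum_\theta\theta^j\,(d\xi_\theta X,\,d\xi_{-\theta}X')=0.$$
By Vandermonde, each pairing vanishes. Taking $X=X'=\mathcal E$ and using (3) proves (b). The case $\theta=0$ shows that $\phi$ reverses the sign of the form. It is thus injective, hence bijective. ∎

**Lemma 6.** Let $0\le\varphi\le\frac12$. If a root $\alpha$ is nonzero on the $e^{2\pi i\varphi}$-eigenspace of $w$, then $\theta(\alpha)\ge-\varphi$.

*Proof.* Let $\alpha_\pm$ be $\alpha$ composed with the projections to the $e^{\pm2\pi i\varphi}$-eigenspaces. These covectors are complex conjugate, so $(\alpha_+,\alpha_-)>0$. The identity
$$(g+\lambda\eta)\big(d\alpha_+(x_\lambda),d\alpha_-(x_\lambda)\big)=(\alpha_+,\alpha_-)$$
gives $\theta(\alpha_+)+\theta(\alpha_-)\ge-1$. Now $\alpha_\pm(x_\lambda)$ is the part of $\alpha(x_\lambda)$ with exponents in $\pm\varphi+\mathbb Z$. If $\theta(\alpha)<-\varphi$, then $\theta(\alpha_-)\le-1-\varphi$ and $\theta(\alpha_+)<0$, a contradiction. ∎

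We record two consequences for roots $x_i-x_j$, $1\le i\ne j\le K$. The eigenvectors of a $k$-cycle have entries $\omega^i$ with $\omega^k=1$.

**(P)** Suppose $w$ acts as a permutation with $s$ cycles. Then $\theta\ge0$ on roots joining different cycles, and $\theta\ge-1/k$ on roots inside a $k$-cycle. Hence $-\sum\theta\le K-s$.

**(N)** Suppose $w$ acts as $-\sigma$. Let $\sigma$ have $\nu$ even cycles, and $o$ points in odd cycles, of which $o_1$ are fixed. Then the fixed space of $w$ in the span of these roots has dimension $\nu$, and
$$\nu-\sum\theta\le\frac{K-o}2+\frac{o(o-1)}6+\frac{o_1(o_1-1)}3.\tag{6}$$
Indeed, a root meeting an even $k$-cycle has $\theta\ge0$, unless it joins two points of that cycle at even distance. There are $k(k/2-1)$ such roots, each with $\theta\ge-1/k$. A root joining two points of odd cycles has $\theta\ge-1/6$, unless both points are fixed, in which case $\theta\ge-1/2$.

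## 5. The leading coefficient

Fix an irreducible component $R'$, with span $U'$ and group $W'$, such that the projection $a'$ of $a$ to $U'$ is nonzero. Put $R_0=\{\alpha\in R':\alpha(a)=0\}$. Let $b$ be the number of irreducible components of $R_0$, and let $F$ be the orthogonal complement of $R_0$ in $U'$. Put $\nu=\dim U'^w$. Lemma 5(a) reads
$$\delta:=\nu-\sum_{\alpha\in R_0}\theta(\alpha)=\frac{|R'|-|R_0|}h-\dim U'.\tag{7}$$
In this section, "degrees" are the degrees of $W'$, counted with multiplicity.

**Lemma 7.**

(i) The eigenvalues of $w$ on $F$ form a sub-multiset of $\{\zeta^{1-d}:d\text{ a degree},\ d\le h+1\}$. In particular, $h$ is a degree if $h\ge2$.

(ii) $\dim F+b$ is at most the number of degrees $\le h+2$.

(iii) The number of $w$-orbits on the components of $R_0$ is at most the multiplicity of $h+2$ as a degree.

*Proof.* Since $\Phi_1(0)\ne0$, the field $e$ does not vanish at $0$. So $eu_1=1$ for a basic invariant $u_1$ of $W$ of degree $h$. Replace every other basic invariant $u_j$ by $u_j\circ\Phi_{-u_1}$. Then $e=\partial/\partial u_1$ and $\pi(a)=(1,0,\dots,0)$. Put $d_j=\deg u_j$.

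The polynomial $g^{ij}$ has degree $d_i+d_j-2$ and is at most linear in $u_1$. So it vanishes on the $u_1$-axis if $d_i>h+1$. The covectors $du_j(a)$ span the fixed space of the stabilizer $W_a$, on which the form is nondegenerate. Hence
$$du_i(a)=0\quad\text{if }d_i>h+1.$$

For a component $S$ of $R_0$, let $q_S$ be the quadratic form on its span. On that span, the Hessian at $a$ of an invariant $f$ is a scalar $\chi_S(f)$. The germ of $M$ at $\pi(a)$ is a germ of $V/W_a$. It has a coordinate system containing the $q_S$ and linear coordinates on $F$. So the $\chi_S=2\,\partial/\partial q_S$ and the $\partial_v$, $v\in F$, span a subspace $\mathcal T\subset T_{\pi(a)}M$ of dimension $\dim F+b$.

We claim that
$$\chi_S(u_i)=0\quad\text{if }d_i>h+2.$$
The field $Z=g(du_i)$ vanishes on the $u_1$-axis. Its linearization there has entries $\partial g^{ij}/\partial u_k$, which are at most linear in $u_1$. By homogeneity its eigenvalues scale as $u_1^{(d_i-2)/h}$, so they vanish. On the other hand,
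$$Zq_S=2\chi_S(u_i)q_S+O(|x-a|^3).$$
Let $\mathfrak m$ be the maximal ideal at $\pi(a)$. The sum of $\mathfrak m^2$ and the germs of order at least $3$ on $V$ is stable under $Z$ and does not contain $q_S$. So $2\chi_S(u_i)$ is an eigenvalue of $Z$ on $\mathfrak m/\mathfrak m^2$. This proves the claim.

The space $\mathcal T$ is tangent to the factor $U'/W'$ of $M$. Hence each nonzero element of $\mathcal T$ is nonzero on some basic invariant of $W'$ of degree $\le h+2$. For $\partial_v$ the degree can be taken $\le h+1$. This proves (ii).

For an invariant $f$ of degree $d$, the relation $wa=\zeta a$ gives
$$\partial_vf(a)=\zeta^{d-1}\partial_{wv}f(a),\qquad\chi_S(f)=\zeta^{d-2}\chi_{wS}(f).$$
The first identity proves (i); for the last sentence of (i), take $v=a'$. Finally, consider $\partial_v$ with $v=\overline{a'}$, together with the sums of the $\chi_S$ over $w$-orbits. These vectors are independent, and they kill $f$ unless $d\equiv2\pmod h$. The degree $2$ occurs once, so (iii) follows. ∎

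**Proposition 8.** In suitable standard coordinates, one of the following holds, with $c\neq0$ and $K\ge0$.

- (C) $R_0=\emptyset$, $h$ is the Coxeter number, and $\nu=0$.
- (A) $R'=A_{N-1}$ and $a'=c(1,\zeta,\dots,\zeta^{h-1},0^K)$. If $h=1$, this is read modulo $(1,\dots,1)$.
- (BD) $R'=B_N$ or $D_N$, $h=2\ell$, and $a'=c(1,\zeta,\dots,\zeta^{\ell-1},0^K)$.

In each case $\theta(\alpha)\le0$ for all $\alpha\in R_0$.

*Proof.* We write $[K>0]$ for $1$ if $K>0$ and $0$ otherwise.

**Type $A_{N-1}$.** By (i), $a'$ has at most $h+1$ distinct entries. If $h=1$, then (ii) gives $b\le1$. So the two entries have multiplicities $1$ and $N-1$, which is case (A).

If $h\ge2$, the nonzero entries form one orbit under multiplication by $\zeta$. Let $m$ be their common multiplicity, and let $K$ be the number of zero entries. If $m=1$ we are in case (A).

If $m\ge2$, then (ii) gives $2h-1+[K>0]\le h+1$. So $h=2$ and $K=0$. All cycles of $w$ then have even length, and a $2k$-cycle contains $2k(k-1)$ roots of $R_0$. The individual bounds in (P) give $\delta\le m-1$, whereas (7) gives $\delta=(m-1)^2$. So $m=2$ and $a'\propto(1,1,-1,-1)$. This is case (BD) for $A_3=D_3$.

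**Types $B_N$ ($N\ge2$) and $D_N$ ($N\ge4$).** Let the signed permutation $w$ have $s_+$ positive and $s_-$ negative cycles, so that $\nu=s_+$. Write $n(R')=n_{\rm long}+n_{\rm short}$, with $n_{\rm short}=0$ in type $D$. Scott's inequality for the quotient $W'\to S_N$ gives $n_{\rm long}\ge N+s_++s_--2$. With Lemma 5(a), this yields
$$n_{\rm short}+s_-\le2.\tag{8}$$
The same proof applies to $D_3$.

By (i) and (iii), $h\ne1$, so $h$ is a degree. If $h$ were odd, we would have $R'=D_N$ and $h=N\ge5$. The squares of the entries of $a'$ would be distinct, so $F=U'$, contradicting (i). Thus $h=2\ell$.

The number of distinct nonzero squared entries is a multiple of $\ell$ and is at most $\dim F$. By (i), $\dim F\le\ell+1$, and $\dim F=1$ if $\ell=1$. So this number is $\ell$. Let $m$ be the common multiplicity, so that $N=m\ell+K$. If $m=1$ we are in case (BD).

Suppose $m\ge2$. Then $\dim F+b\ge2\ell+[K>0]$. The number of degrees $\le h+2$ is at most $\ell+1$, or at most $\ell+2$ for $D_N$ with $N\le2\ell+2$. By (ii), three possibilities remain.

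- $D_4$, $\ell=1$, $K>0$. Here $K=1$ gives $\dim F=2$, and $K=2$ gives $b=3$. Both contradict Lemma 7.
- $D_4$ or $D_6$, $\ell=2$, $K=0$. The invariant $x_1\cdots x_N$ is nonzero at $a'$, so $h$ divides $N$, and $N=4$. Triality takes $(1,1,i,i)$ to $(1+i,1-i,0,0)$, which is case (BD).
- $\ell=1$, $K=0$. After sign changes, $a'\propto(1,\dots,1)$ and $w=-\sigma$. In type $B$ we have $n_{\rm short}=N$, so $N=2$ by (8). In type $D$, (8) gives $o_1\le2$. Then (6) and (7) give
$$\frac{N(N-3)}2\le\frac{N(N-1)}6+\frac23,$$
so $N=4$. A diagram automorphism of the Coxeter group $B_2$ or $D_4$ moves $a'$ to a coordinate axis, which is case (BD).

**The other types**, including $I_2(m)$ with $m\ge5$. By (i) and (iii), $h\ne1$. If $R_0=\emptyset$, then $h$ is a degree and all degrees are $\le h+1$. So $h$ is the Coxeter number, and (7) gives $\nu=0$. This is case (C).

Suppose $R_0\ne\emptyset$. Then $h$ and $h+2$ are both degrees. This excludes $H_3$, $H_4$ and $I_2(m)$, and leaves the following.

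| type | roots | degrees | $h$ |
|---|---|---|---|
| $F_4$ | 48 | 2, 6, 8, 12 | 6 |
| $E_6$ | 72 | 2, 5, 6, 8, 9, 12 | 6 |
| $E_7$ | 126 | 2, 6, 8, 10, 12, 14, 18 | 6, 8, 10, 12 |
| $E_8$ | 240 | 2, 8, 12, 14, 18, 20, 24, 30 | 12, 18 |

The space $F$ is defined over $\mathbb Q$, so the spectrum of $w|_F$ is Galois stable. By (i), $j+1$ is therefore a degree for every $0<j<h$ prime to $h$. This excludes $E_8$, and $E_7$ with $h=8,10$. In the remaining cases, (i) forces the spectrum of $w|_F$ to consist of the primitive $h$-th roots of unity, each once. Also $h$ divides $|R'|-|R_0|$, because it divides the size of each $w$-orbit outside $R_0$. We now exclude these cases.

- *$E_7$, $h=12$.* Here $R_0$ has rank $3$ and $b\le2$. So $|R'|-|R_0|$ is $114$ or $118$, and neither is divisible by $12$.

- *$E_7$, $h=6$.* Here $R_0$ is irreducible of rank $5$. Divisibility forces $R_0=A_5$, and (7) gives $\delta=9$. On $R_0$ we have $w=\pm\sigma$ with $\sigma\in S_6$. If $w=\sigma$, then (P) gives $\delta\le5$. If $w=-\sigma$ with $\sigma\ne1$, then $o\le4$ or $o_1\le3$, and (6) gives $\delta\le7$. If $w=-1$, each $\theta(\alpha)$ lies in $\frac12+\mathbb Z$ and in $[-\frac12,\frac16]$, so $\delta=15$.

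- *$F_4$, $h=6$.* In the same way $R_0=A_2$, and $n(R')=7+\sum_{R_0}\theta=4+\nu$. The orbit of roots disjoint from $R_0$ contributes $4$ to $n(R')$. The other orbit contributes at least $1$, so $\nu\ge1$. If $\nu=1$, at least four roots of $R_0$ have $\theta\ge0$, and $n(R')\ge6$. If $\nu=2$, then $n(R')\ge7$. Both are contradictions.

- *$E_6$, $h=6$.* By (ii), (iii) and divisibility, $R_0$ is $D_4$, or $A_2\times A_2$ with the factors exchanged by $w$.

  For $D_4$, exactly three of the $27$ minuscule weights lie in $F$. They are permuted by $w^3|_F=-1$, which is impossible.

  For $A_2\times A_2$ we have $\delta=4$ and $\nu\le2$. Each root of $R_0$ satisfies $(\alpha,w\alpha)=0$, so Lemma 6 applies to it with some $\varphi\le\frac14$. If $\nu=0$, this gives $\delta\le3$. If $\nu>0$, a nonzero fixed vector is orthogonal to at most two roots of each factor, so $\delta\le2+1$. Both are contradictions.

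**The bound $\theta\le0$.** In case (A), let $w$ have $s$ cycles on the last $K$ indices. Then $\nu=s$, and (7) gives $-\sum_{R_0}\theta=K-s$. So every individual bound in (P) is an equality, and $\theta\le0$ on $R_0$.

In case (BD), the first $\ell$ indices form a negative cycle. By (8), $n_{\rm short}=s_-=1$ in type $B$, and $s_-=2$ in type $D$. Let $w$ have $r$ cycles on the last $K$ indices. At most one of them is negative. Lemma 5(a) gives $n_{\rm long}=N+r-1$. The long roots outside $R_0$ contribute $N+K-1$, so those in $R_0$ contribute $r-K$.

Now apply Lemma 6 to the long roots of $R_0$. A positive $k$-cycle contains $k(k-1)$ of them that vanish on the fixed space, and each has $\theta\ge-1/k$. A negative $k$-cycle contains $2k(k-1)$, each with $\theta\ge-1/(2k)$. All the others have $\theta\ge0$. These bounds add up to $r-K$, so they are equalities.

In type $B$, the short roots outside $R_0$ already contribute $n_{\rm short}=1$. Those in $R_0$ lie in positive cycles and have $\theta\ge0$, so they have $\theta=0$. ∎

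## 6. Proof of Theorem 2 and Corollary 3

Let $U_0$ be the sum of the irreducible components of $U$ on which $a$ has zero projection. We claim that
$$\xi_\theta\text{ takes values in }U_0\quad\text{for }0<\theta<1/h.\tag{9}$$
By Proposition 8, $\xi_\theta$ is killed by each $R_0$. Linear functions on $Y$ and on each $F$ are holomorphic functions on $M$ near $\pi(a)$. By (2), their values on $\epsilon x_\lambda$ are power series in $\epsilon$, so they too kill $\xi_\theta$. This proves (9).

Let $\pi_0$ be the orthogonal projection to $U_0$, and put $q_0(x)=(\pi_0x,x)$. The constant term of the polynomial $q_0(x_\lambda)$ in $\lambda$ is $q_0$. By (9) and Lemma 5(b),
$$q_0=\sum_{|\theta|<1/h}(\pi_0\xi_\theta,\xi_{-\theta})=(\pi_0\xi_0,\xi_0).$$
By Lemma 5(c), the right side depends only on $y$. Hence $U_0=0$, and
$$x_\lambda=\lambda^{1/h}a+y+\phi(y)+o(1).\tag{10}$$

The space $V$ is the orthogonal sum of the spaces $V'=U'\oplus\phi^{-1}(U'^w)$. We compute $e$ on the invariants of each summand.

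**Case (C).** Here $V'=U'$. For degree reasons, $e$ kills the lower basic invariants and sends the top one to a constant. The constant is nonzero because $a'\ne0$.

**Case (BD).** Change signs so that the positive cycles of $w$ are ordinary cycles, of lengths $k_1,\dots,k_s$. Let $k_0$ be the length of the second negative cycle, or $0$ in type $B$. Let $y_j$ be the common coordinate of $\phi(y)$ on the $j$-th positive cycle. The coordinates of $\phi(y)$ on negative cycles vanish. The form on $V'$ is $\sum dx_i^2-\sum k_jdy_j^2$, which is the model form after a dilation.

Let $P$ and $Q$ be the numerator and denominator of the model $\Lambda$. By (10), $P\circ\Phi_\lambda=c'\lambda Q+o(\lambda)$ with $c'\ne0$. The left side is a polynomial in $\lambda$, so it equals $P+c'\lambda Q$. The $y_j$ are fixed because $h\ge2$. In type $D$, $P(0)$ is fixed, and hence so is $x_1\cdots x_N$. This is the model flow with time rescaled.

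**Case (A).** Let $k_1,\dots,k_s$ be the cycle lengths of $w$ on the last $K$ indices. Start from coordinates on $U'$ with sum zero. Let $y_0$ be the common coordinate of $\phi(y)$ on the first $h$ indices. Subtract $y_0$ from the coordinates on $U'$ to define the $x_i$. Subtract it from the coordinate of $\phi(y)$ on the $j$-th cycle to define $y_j$. Direct substitution gives $\sum x_i=\sum k_jy_j$, and shows that the form on $V'$ is $\sum dx_i^2-\sum k_jdy_j^2$. For $h\ge2$, (10) gives $P\circ\Phi_\lambda=P+c'\lambda Q$ as before.

Let $h=1$, and put $q=(x,x)$. The function $eq=2h\,\eta^{-1}(e,e)$ is constant and has degree $1$, so it vanishes. The coefficient of $\lambda$ in $q(x_\lambda)$ then gives $(a,\xi_0)=0$. The graph of $\phi$ is its own orthogonal complement in $V^w$, so $a$ lies on this graph.

By (10) there is therefore $c'\ne0$ such that, along the flow, $y_j$ becomes $y_j+c'\lambda$, $x_1$ tends to $0$, and $x_i-c'\lambda$ tends to $y_j$ for $i$ in the $j$-th cycle. Hence
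$$(P\circ\Phi_\lambda)(z+c'\lambda)=P(z)+c'\lambda Q(z),$$
which is again the model flow. Together with Section 3, this proves Theorem 2. ∎

*Proof of Corollary 3.* The groups concerned have a single class of reflections. By Section 2, $e\Delta\ne0$, so every admissible triple is reduced. Part 2 follows at once.

For part 1 we have $W=S_n$ and $\dim Y=1$. All nondegenerate invariant forms on this representation are equivalent over $\mathbb C$. The possible models are (A) with $s=1$ and $1\le k_1\le n-1$ and, when $n=4$, (BD) with $N=3$ and $s=k_0=k_1=1$. The models (A) have distinct values of $h$. The extra model has $h=2$ and $W_a$ of type $A_1\times A_1$, whereas model (A) with $h=2$ has $W_a$ of type $A_1$. ∎

## 7. Proof of Theorem 4

Sufficiency was proved in Section 3. Conversely, suppose a ∨-system is almost dual to a Frobenius manifold of charge $d$. Let $(\,,)$ be the inverse of the intersection form, and let $\alpha^\vee$ be the vector dual to $\alpha$. Then
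$$X*X'=\sum c_\alpha\frac{\alpha(X)\alpha(X')}{\alpha(x)}\,\alpha^\vee.$$
The Euler field $E$ is the unit of $*$, and $\partial_XE=\frac{1-d}2X$ [D3]. The operator $x*$ is constant and invertible, and it represents $G$. Differentiating $x*E=x$ gives $G=h(\,,)$ and $E=x/h$, with $h=2/(1-d)\in\mathbb C^*$. Taking traces, $\sum m_\alpha=nh$, where $m_\alpha=c_\alpha(\alpha,\alpha)$.

A twisted period with parameter $\tau$ is a solution of $\partial_X\partial_{X'}p=\tau\,\partial_{X*X'}p$. For any ∨-system these equations are compatible [FV], so there are $n+1$ independent local solutions. Differentiation along the unit $e$ lowers $\tau$ by one [D3]. Apply this to linear functions, which have $\tau=0$. Regarding $e$ as a $V$-valued function, we get
$$\partial_X\partial_{X'}e=-\partial_{X*X'}e,\qquad(e,x)=\text{const}.\tag{11}$$
The second equation holds because $(e,x)=h\,\eta^{-1}(e,e)$.

**Lemma 9.** For any ∨-system with $G=h(\,,)$, a local solution of (11) extends meromorphically to $V$. Its poles are simple, lie on hyperplanes $\alpha=0$ with $m_\alpha=2$, and have residues proportional to $\alpha^\vee$.

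*Proof.* The solution continues along all paths that avoid the hyperplanes. Work near a generic point of $H=\ker\alpha$. For a twisted period $p$ with $\tau=-1$, the form $\psi=dp$ satisfies $\partial_X\psi(X')=-\psi(X*X')$. This equation is nonsingular if $X$ or $X'$ lies in $H$. So on a disc transversal to $H$, only one of the $n$ scalar equations has a pole, and that pole is simple.

The Perron–Lettenmeyer theorem [Ha, Ch. IV, §13] says that a system $z^{r_j}\psi_j'=\sum_ka_{jk}(z)\psi_k$ of size $n$, with holomorphic $a_{jk}$, has at least $n-\sum r_j$ independent holomorphic solutions. This gives $n-1$ solutions on the disc. They extend along $H$ by the nonsingular equations. Counting the constants, the holomorphic twisted periods have codimension at most one.

Thus any branch of $e$ has the form $e_0+pv$, where $e_0$ is holomorphic, $v\in V$ is constant and $p$ is a scalar function. By (11), $(v,x)p$ is holomorphic. So the branch is single-valued near $H$. It is holomorphic unless $v\propto\alpha^\vee$, in which case it has at most a simple pole. If there is a pole, the terms of order $\alpha^{-3}$ in (11) give $m_\alpha=2$.

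Meridians generate the fundamental group of the complement, so $e$ is single-valued. By Hartogs' theorem, $e\prod\alpha$ is entire. ∎

The relation $[e,E]=e$ says that the function $e$ is homogeneous of degree $1-h$. Hence $e$ is rational and $h\in\mathbb Z$.

**Lemma 10.** For any ∨-system with $G=h(\,,)$ and $h<0$, the only solution of (11) is $e=0$.

*Proof.* We use induction on $n$. For $n=1$ we have $e=c/x$, and (11) gives $c(2-h)=0$.

Let $n\ge2$. Since $\sum m_\alpha<0$, some $\beta$ has $m_\beta\ne0,2$. Then $H=\ker\beta$ is nondegenerate, and $e$ has no pole on it. For $X\in H$, the operator $X*$ is regular along $H$. There it commutes with the residue $\beta^\vee\otimes\beta$, so it preserves $H$. Thus $H$ inherits a ∨-system with the same $h$, as in [FV].

The polar part of (11) gives $\partial_{\beta^\vee}e=0$ on $H$. Differentiating $(e,x)=\text{const}$ along $\beta^\vee$ then gives $\beta(e)=0$ on $H$. So $e|_H$ solves (11) for the restricted system, and it vanishes by induction.

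Let $p=\beta^k\rho+O(\beta^{k+1})$ be a twisted period with $\tau=-1$, where $k\ge1$ and $\rho\ne0$ is a function on $H$. Its equations give
$$k=1-m_\beta,\qquad(\beta,\beta)\,\partial_X\rho=-\beta(X*\beta^\vee)\,\rho\quad(X\in H).$$
So the holomorphic twisted periods vanishing on $H$ form a space of dimension at most one. Hence $e=pv$ with $v$ constant. The function $(v,x)p$ is constant and vanishes on $H$, so $e=0$. ∎

Thus $h>0$. It remains to find a reflection group.

Near a generic point of a polar hyperplane $H=\ker\alpha$, the field $\alpha e$ is holomorphic and transversal to $H$. Choose coordinates $(r,t)$ with $\alpha e=\partial_r$ and $H=\{r=0\}$. The function $\int_0^r\alpha\,dr$ vanishes to order two on $H$; write it as $\sigma^2$. Then $(\sigma,t)$ are coordinates, and $e=\partial/\partial(\sigma^2)$.

On any Frobenius manifold, $\mathcal L_e^2g=0$ and the product of one-forms is $e$-invariant. By rationality these identities hold on all of $V$. So in the coordinates $(\sigma^2,t)$, the components of $g$ are at most linear in $\sigma^2$, and those of the product of one-forms depend only on $t$. Consequently $\sigma\mapsto-\sigma$ preserves $g$, $e$ and $*$. It is a nontrivial isometry fixing $H$, so it is the orthogonal reflection in $H$.

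Let $W$ be the group generated by these reflections. It preserves $*$, so it permutes the finite spanning set $\{\pm\sqrt{c_\alpha}\,\alpha\}$. Hence $W$ is finite. By Lemma 9, $e$ is a polynomial field on $V/W$. It has degree $-h<0$, and the triple is admissible and reduced. Theorem 2, the uniqueness in Theorem 1, and Section 3 now give the stated list.

Finally, a real system with positive weights has all $m_\alpha>0$. A model with $s\ge1$ or $k_0\ge2$ has a hyperplane with $m_\alpha=1-k_1\le0$ or $m_\alpha=2-2k_0<0$. The remaining models are Coxeter systems. ∎

## 8. Non-constant invariant forms

The approach of [ALMM] suggests trying other non-constant invariant forms, possibly for complex reflection groups. Under the following hypotheses, which hold in [ALMM], Theorem 2 covers these as well.

**Proposition 11.** Let $M=\mathbb C^n$ be positively graded. Let $g$ be a polynomial flat cometric on $M$, with polynomial contravariant Christoffel symbols and squarefree determinant. Suppose $g$ has flat coordinates $x^1,\dots,x^n$ that are algebraic and homogeneous of a common positive degree. Then $(M,g)\cong V/W$ for a finite reflection group $W\subset O(V)$.

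*Proof.* Put $\Delta=\det g^{ij}$. The identities $\partial_sg^{jk}=\Gamma^{jk}_s+\Gamma^{kj}_s$ and $g^{is}\Gamma_s^{jk}=g^{js}\Gamma_s^{ik}$ give
$$g^{is}\partial_s\Delta=2\Delta\,\Gamma^{ik}_k.$$
So near a smooth point of $\Delta=0$, the cometric is holomorphic and nondegenerate in coordinates $(\sqrt\Delta,t)$. Hence $x$ is a local coordinate system on this double cover, and its local monodromy is a reflection. The monodromy group $W$ of $x$ is therefore generated by reflections. It is linear by homogeneity, and finite because $x$ is algebraic.

Let $A$ be the integral closure of $\mathbb C[M]$ in $\mathbb C(M)(x)$. The local description holds outside codimension two. It shows that $x^i\in A$ and that each $\partial/\partial x^i$ preserves $A$. These derivations lower degree, and $A$ has no nonzero homogeneous element of negative degree. So the coordinates of $M$ are polynomials in $x$. Thus $\mathbb C[M]\subset\mathbb C[x]^W\subset A^W=\mathbb C[M]$. ∎
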